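\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Def}{\mathrm{Def}}

\begin{document}

\title[Level Structures with Polynomial Point Counts]
{Classification of the Galois Covers of Moduli Spaces of Curves with Polynomial Point Counts}
\author{Claude}
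\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all nontrivial finite \'etale Galois covers of the moduli spaces
$\M_{g,n}$ with $g\geq 3$ and prove that exactly two of them have polynomial
point count. They are the moduli spaces of genus three curves with symplectic
level two structure and at most one marked point. Every other cover carries a
nonzero holomorphic form, so it has cohomology which is not of Tate type and it is not
rationally connected. We also settle the case of symplectic level structures in genus two.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma_{g,n}$ be the pure mapping class group of a surface of genus $g$
with $n$ marked points. A finite quotient $G$ of $\Gamma_{g,n}$ defines a Galois
cover $\M_{g,n}[G]$ of the moduli space of curves, which we call a moduli space of
curves with level structure. For $G=\Sp(2g,\Z/\ell\Z)$ we get the space $\M_{g,n}[\ell]$ of
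curves with symplectic level $\ell$ structure. In this paper we decide for which
of these spaces the number of points over $\F_q$ is a polynomial in $q$.

Bergvall \cite{B16}, building on Looijenga \cite{Loo}, counted the points of the
quartic and the hyperelliptic locus in $\M_3[2]$. The counts are polynomials, and
the cohomology of both loci can be read off from them. One would like to know how far such a picture can
extend. Without level structure, Canning, Larson, Payne and Willwacher \cite{CLPW} proved that $\M_g$ has
polynomial point count if and only if $g\leq 8$, and Payne and Willwacher \cite{PW}
proved that $\M_{g,n}$ has polynomial point count if and only if $g=0$ or $3g+2n\leq 24$.
We show that, once a level structure is present, genus three and level two is the last case.

We say that an irreducible variety \emph{has a form} if its smooth projective models
carry a nonzero holomorphic form of positive degree.

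\begin{thm}\label{main}
Let $g\geq 3$ and $n\geq 0$, and let $G$ be any nontrivial finite quotient of
$\Gamma_{g,n}$. The following are equivalent.
\begin{itemize}
\item[(1)] $\M_{g,n}[G]$ has polynomial point count.
\item[(2)] The cohomology of $\M_{g,n}[G]$ is of Tate type.
\item[(3)] $\M_{g,n}[G]$ has no form.
\item[(4)] The cover $\M_{g,n}[G]$ is $\M_3[2]$ or $\M_{3,1}[2]$.
\end{itemize}
\end{thm}

No congruence condition is imposed on $G$. Together with \cite{PW}, the theorem lists all Galois
covers of $\M_{g,n}$, $g\geq 3$, with polynomial point count. It also shows that
no nontrivial Galois cover other than the two in (4) is rationally connected. In genus two we treat the
symplectic levels.

\begin{thm}\label{maintwo}
Let $\ell\geq 2$ and $n\geq 0$. For $\M_{2,n}[\ell]$, conditions (1), (2) and (3) are equivalent. They hold
if and only if $\ell=2$ and $n\leq 3$, or $\ell=3$ and $n=0$.
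\end{thm}

The mechanism is already visible for $\M_4[2]$. The group $\Sp(8,\F_2)$ has an element of order $17$,
and no curve of genus four has an automorphism of that order. Hence $|\M_4[2](\F_q)|$ is
divisible by $17$ for all large primes $q$. A monic integer polynomial of degree $9$ cannot
have this property, since it would have $16$ roots modulo $17$.

In general we replace this divisibility by the holomorphic Lefschetz formula, much as in Serre's argument
that unirational varieties are simply connected \cite{Ser}. A projective variety with polynomial point count has no form, so each of its
automorphisms of finite order has a fixed point. The main step, in Section~\ref{freesec}, is to show that
every finite simple quotient of $\Gamma_{g,n}$, $g \geq 3$, other than $\Sp(6,\F_2)$ contains an element without fixed points on the
compactified cover. This step uses the classification of finite simple groups and results of Kielak and Pierro \cite{KP}.
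In Section~\ref{compsec} we settle three borderline cases by computing Lefschetz numbers,
and in Section~\ref{threesec} we treat the covers lying above $\M_3[2]$ and $\M_{3,1}[2]$.
The results are collected in Tables~\ref{leftab} and~\ref{polytab}.

The method needs deck transformations. It does not decide the question for covers which are not Galois, such as
the moduli spaces of Prym curves and spin curves. Nor does it address point counts in one fixed characteristic.

\section{Level structures}
We work over $\C$ and assume that $g\geq 2$. The group $\Gamma_{g,n}$ is the fundamental group of the moduli stack of
smooth $n$-pointed curves of genus $g$. It is generated by the Dehn twists $T_c$ along nonseparating
simple closed curves $c$. These twists are all conjugate, and $\Gamma_{g,n}$ is perfect for $g\geq 3$.
We refer to \cite{FM} for these and other standard facts on mapping class groups.

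\begin{definition}
A \emph{level structure} is a surjection $\rho\colon\Gamma_{g,n}\to G$ onto a finite group.
We write $\M_{g,n}[G]$ for the coarse space of the cover defined by $\ker\rho$, and
$\Mbar_{g,n}[G]$ for the normalization of the coarse space $\Mbar_{g,n}$ in the function field of $\M_{g,n}[G]$.
\end{definition}

The variety $\Mbar_{g,n}[G]$ is projective and $G$ acts on it, faithfully if $g\geq 3$.
We recall the stabilizers of this action, see \cite{BP}. Let $C$ be a stable pointed curve with
$k$ nodes, let $\Def(C)$ be its deformation space and let $\Def(C)^\circ$ be the locus of smooth curves.
The orbifold fundamental group $\Gamma_C$ of $\Def(C)^\circ/\Aut(C)$ is an extension
\begin{equation}\label{local}
1\to \Z^k\to\Gamma_C\to\Aut(C)\to 1.
\end{equation}
It maps to $\Gamma_{g,n}$, and the generators of $\Z^k$ go to the Dehn twists along the vanishing cycles.
The stabilizers of the points of $\Mbar_{g,n}[G]$ above $C$ are the conjugates of $\rho(\Gamma_C)$.

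Throughout, $\varphi$ denotes Euler's function and $\Phi_e$ the $e$th cyclotomic polynomial.

\begin{lem}\label{autlem}
If a stable pointed curve of genus $g$ has an automorphism of prime power order $r^a$, then $\varphi(r^a)\leq 2g$.
\end{lem}

\begin{proof}
The map forgetting the marked points is representable, so we may assume that $n=0$.
By \cite[Theorem 1.13]{DM}, $\Aut(C)$ acts faithfully on the semiabelian variety $\mathrm{Pic}^0(C)$.
It therefore acts faithfully on $H_1(\mathrm{Pic}^0(C),\Q)$, which has dimension at most $2g$. The characteristic polynomial
of an element of order $r^a$ is divisible by $\Phi_{r^a}$.
\end{proof}

The first half of the next lemma is an observation used by Bridson \cite{Bri}.

\begin{lem}\label{twistlem}
Let $g\geq 3$, let $\rho\colon\Gamma_{g,n}\to G$ be a level structure and let $c$ be any simple closed curve.
Then $\rho(T_c)$ lies in the commutator subgroup of its centralizer. If the Sylow $r$-subgroups of $G$ are
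abelian, then the order of $\rho(T_c)$ is prime to $r$.
\end{lem}

\begin{proof}
Cut the surface along $c$. Some component $\Sigma'$ has genus at least two. It contains a lantern with
$c$ as one boundary curve and with the other six curves nonseparating in $\Sigma'$. The six
corresponding twists are conjugate in the mapping class group of $\Sigma'$, and this group centralizes $T_c$.
The lantern relation writes $T_c$ as a product of three of them and the inverses of the other three.
This proves the first claim.

Let $H$ be the centralizer of $\rho(T_c)$, let $P$ be a Sylow $r$-subgroup of $H$ and let $z$ be the $r$-part of $\rho(T_c)$.
If $P$ is abelian, the transfer $H\to P$ sends the central element $z$ to $z^{[H:P]}$. It also kills $[H,H]$. Hence $z=1$.
\end{proof}

We shall also need the quotients of $\Gamma_{3,n}$ in which Dehn twists become involutions.

\begin{lem}\label{squarelem}
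\begin{itemize}
\item[(1)] For $n\leq 1$, the kernel of $\Gamma_{3,n}\to\Sp(6,\F_2)$ is generated by the elements $T_c^2$ with $c$ nonseparating.
\item[(2)] For any $n$, a simple quotient of $\Gamma_{3,n}$ in which these elements are trivial is isomorphic to $\Sp(6,\F_2)$.
\end{itemize}
\end{lem}

\begin{proof}
For $n\leq 1$, the group $\Gamma_{3,n}$ is generated by the seven Humphries twists, whose intersection graph is the Dynkin diagram $E_7$.
Its quotient by the $T_c^2$ is thus a perfect quotient of $W(E_7)=\Z/2\Z\times\Sp(6,\F_2)$. This gives (1).

For (2), let $n\geq 2$ and let $\pi$ be the point pushing subgroup, that is, the kernel of $\Gamma_{3,n}\to\Gamma_{3,n-1}$.
Let $\alpha,\beta\in\pi$ be simple loops which meet only at the base point and cross there.
A neighbourhood of $\alpha\cup\beta$ is a one-holed torus with a marked point. Its mapping class group is generated by the twists
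along a chain $a,b,a'$ with $\alpha=T_aT_{a'}^{-1}$, and in this group $\beta$ is conjugate to $\alpha$.
In our quotient these three twists generate an image of $S_4$, and $\alpha$ and $\beta$ lie in the image of the
Klein four group. So $\alpha$ and $\beta$ commute there. For a fixed nonseparating $\alpha$, the loops $\beta$ of this kind generate $\pi$.
Since nonseparating simple loops also generate $\pi$, the image of $\pi$ is abelian.
It is normal in a nonabelian simple group, hence trivial. Now (2) follows from (1) by induction on $n$.
\end{proof}

\section{Point counts and holomorphic forms}

\begin{definition}
A complex variety $X$ has \emph{polynomial point count} if there are a model of $X$ over a finitely generated
subring $R\subset\C$ and a polynomial $P$ such that, for every homomorphism $R\to\F_q$, the
model has exactly $P(q)$ points over $\F_q$. The cohomology of $X$ is of \emph{Tate type} if only Hodge types $(p,p)$
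occur in $H^*_c(X,\Q)$.
\end{definition}

Since we may enlarge $R$, the definition allows us to discard finitely many characteristics and to assume that $\F_q$ contains given roots of unity.
Our negative results therefore also exclude counts which are polynomial on residue classes.

Let
\begin{equation*}
E(X;u,v)=\sum_{k,i,j}(-1)^k\,h^{i,j}\big(H^k_c(X,\C)\big)\,u^iv^j .
\end{equation*}
This polynomial is additive with respect to stratifications, and its degree in $u$ is at most $\dim X$.

\begin{thm}[Katz \cite{Katz}]\label{katz}
If $X$ has polynomial point count $P$, then $E(X;u,v)=P(uv)$.
\end{thm}

The following consequence is well known.

\begin{prop}\label{formprop}
If an irreducible variety $X$ has polynomial point count or cohomology of Tate type, then $X$ has no form.
\end{prop}

\begin{proof}
In both cases $E(X;u,v)$ is a polynomial in $uv$. Let $d=\dim X$ and let $Y$ be a smooth projective model of $X$.
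The varieties $X$ and $Y$ share a dense open subset, so $E(X)-E(Y)$ has degree less than $d$ in $u$.
The coefficient of $u^dv^{d-j}$ in $E(X)$ is therefore $(-1)^jh^{d,d-j}(Y)=(-1)^jh^{j,0}(Y)$. It vanishes for $j>0$.
\end{proof}

\begin{rem}\label{monrem}
Holomorphic forms pull back injectively along dominant rational maps. Thus, if $\M_{g,n}[G]$ has a form, then
it still has one after we refine the level structure or add marked points.
\end{rem}

\section{The holomorphic Lefschetz formula}
Let $\sigma$ be an automorphism of finite order of an irreducible variety $X$. Choose a smooth projective model $Y$
on which $\sigma$ acts and put
\begin{equation*}
L(\sigma,X)=\sum_i(-1)^i\,\Tr\big(\sigma^*,H^i(Y,\cO_Y)\big).
\end{equation*}
This number does not depend on $Y$, and it may be computed on any equivariant projective model with rational singularities.
If $X$ has no form, then $L(\sigma,X)=1$ by Hodge symmetry.

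\begin{thm}[Atiyah and Bott \cite{AB}]\label{lefschetz}
Let $\sigma$ be an automorphism of finite order of a smooth projective variety $Y$, with finitely many fixed points,
and let $\mathcal{F}$ be an equivariant vector bundle. Then
\begin{equation*}
\sum_i(-1)^i\,\Tr\big(\sigma^*,H^i(Y,\mathcal{F})\big)=
\sum_{y\in Y^\sigma}\frac{\Tr(\sigma^*,\mathcal{F}_y)}{\det(1-\sigma^*,T^*_yY)} .
\end{equation*}
\end{thm}

\begin{cor}\label{freecor}
If some $\sigma\in G$ has no fixed point on $\Mbar_{g,n}[G]$, then $\M_{g,n}[G]$ has a form.
\end{cor}

\begin{proof}
There is no fixed point on an equivariant resolution either, so the Lefschetz number is $0$.
\end{proof}

We also need a bound for abelian groups. It is a special case of a result of Koll\'ar and Zhuang \cite{KZ}, and we recall their argument.

\begin{lem}\label{ranklem}
Let $r$ be a prime. If $A=(\Z/r\Z)^k$ acts faithfully on an irreducible variety of dimension $d$ which has no form, then $k\leq 2d$.
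\end{lem}

\begin{proof}
Let $Y$ be an equivariant smooth projective model and let $r^s$ be the size of the smallest orbit in $Y$.
The Chern numbers of $Y$ are integer combinations of intersection numbers of linearized line bundles on the flag bundle of $T_Y$.
A line bundle linearized for a finite abelian group has a nonzero rational section which is an eigenvector.
Intersecting with such a bundle therefore takes invariant cycles to classes of invariant cycles.
So every Chern number is the degree of an invariant zero-cycle on $Y$, and is divisible by $r^s$.
The denominator of the $d$th Todd polynomial has $r$-adic valuation $\lfloor d/(r-1)\rfloor$, see \cite[\S1.7]{Hir}.
As $\chi(Y,\cO_Y)=1$, we get $s\leq d$. The stabilizer of a point acts faithfully on the tangent space, so $k-s\leq d$.
\end{proof}

\section{Elements without fixed points}\label{freesec}
In this section $g\geq 3$.

\begin{definition}
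An element of a finite quotient $G$ of $\Gamma_{g,n}$ is \emph{large} if its order is a prime power $r^a$ such that
$\varphi(r^a)>2g$ and the Sylow $r$-subgroups of $G$ are abelian.
\end{definition}

\begin{lem}\label{largelem}
A large element has no fixed point on $\Mbar_{g,n}[G]$.
\end{lem}

\begin{proof}
Suppose that a large element of order $r^a$ fixes a point above the stable curve $C$. Then $\rho(\Gamma_C)$ has an element of order $r^a$.
By \eqref{local} and Lemma~\ref{twistlem}, $\rho(\Gamma_C)$ is an extension of a quotient of $\Aut(C)$ by an abelian group of order prime to $r$.
Hence $\Aut(C)$ has an element of order $r^a$, which contradicts Lemma~\ref{autlem}.
\end{proof}

\begin{prop}\label{simpleprop}
Let $\rho\colon\Gamma_{g,n}\to S$ be a surjection onto a finite simple group. Then $S$ has a large element, unless $g=3$ and
$\rho$ has the same kernel as the symplectic level $2$ structure.
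\end{prop}

The rest of the section proves this proposition. The group $S$ is nonabelian, since $\Gamma_{g,n}$ is perfect.
The next two theorems were proved for surfaces with boundary, whose mapping class groups surject onto $\Gamma_{g,n}$.

\begin{thm}[Berrick, Gebhardt and Paris \cite{BGP}]\label{bgp}
A proper subgroup of $\Gamma_{g,n}$ has index at least $2^{g-1}(2^g-1)$, and the subgroup of this index is unique up to conjugation.
\end{thm}

\begin{thm}[Kielak and Pierro \cite{KP}]\label{kp}
A projective representation of $\Gamma_{g,n}$ of dimension less than $2g$, over any field, is trivial.
A nontrivial finite quotient of $\Gamma_{g,n}$ has order at least $|\Sp(2g,\F_2)|$.
\end{thm}

In particular,
\begin{equation}\label{orderbound}
|S|>2^{2g^2}.
\end{equation}

A prime $r$ is \emph{primitive} for $(q,e)$ if $q$ has order $e$ modulo $r$. Such a prime is congruent to $1$ modulo $e$.
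By Zsigmondy's theorem, one exists whenever $e\geq 3$ and $(q,e)\neq(2,6)$.

\begin{thm}[Feit \cite{Feit}]\label{feit}
Let $q\geq 2$ and $e\geq 3$. There is a primitive prime $r$ for $(q,e)$ with $r>e+1$ or $r^2\mid q^e-1$, unless $(q,e)$ is one of
\begin{equation*}
(2,4),\ (2,6),\ (2,10),\ (2,12),\ (2,18),\ (3,4),\ (3,6),\ (5,6).
\end{equation*}
\end{thm}

Outside these exceptions, $\Phi_e(q)$ is thus divisible by a power $r^a$ of a primitive prime with $\varphi(r^a)\geq 2e$.

Finally, let $S$ be of Lie type over $\F_q$. Let $r\geq 5$ be a prime divisor of $|S|$ which is primitive for $(q,e)$ and which
does not divide the order of the Weyl group of the underlying algebraic group.
Then the Sylow $r$-subgroups of $S$ are abelian, and their exponent is the $r$-part of $\Phi_e(q)$, see \cite[Theorem 4.10.2]{GLS}.
All primes chosen in Sections~\ref{classical} and~\ref{exceptional} are of this kind. Orders and other data for individual groups are taken from \cite{Atlas}.

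\subsection{The case of alternating groups}
Let $S=A_N$. By Theorem~\ref{bgp} we have $N\geq 4g+4$. Choose a prime $r$ with $N/2<r\leq N$.
The Sylow $r$-subgroups have order $r$, so an $r$-cycle is large.

\subsection{The case of sporadic groups}
We include the Tits group here. Let $r$ be the largest prime divisor of $|S|$. It divides $|S|$ exactly once.
Since $|S|<2^{180}$, inequality \eqref{orderbound} gives $g\leq 9$, and we are done if $r\geq 23$.
If $r<23$, then $|S|<2^{50}$ and $g\leq 4$, and we are done if $r\geq 11$.
The only group left is $J_2$. It is smaller than $\Sp(6,\F_2)$ and does not occur.

\subsection{The case of classical groups}\label{classical}
By Theorem~\ref{kp}, the natural module of $S$ has dimension at least $2g$.

Let $S$ be $\mathrm{PSL}(N,q)$ or $\mathrm{PSU}(N,q)$, and let $k$ be the odd one of $N-1$ and $N$. Then $k\geq 2g-1\geq 5$.
Take $r$ primitive for $(q,k)$ in the linear case and for $(q,2k)$ in the unitary case.
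In both cases $r\equiv 1 \pmod{2k}$. So $r>N$ and $\varphi(r)\geq 2k>2g$, and an element of order $r$ is large.

Now let $S$ be symplectic or orthogonal, of dimension $2m$ or $2m+1$. Then $m\geq g$. The orthogonal groups of dimension six
are linear or unitary groups of dimension four and do not occur. Put $e=2m-2$. A primitive prime for $(q,e)$ divides $|S|$ and
is at least $2m-1>m$. Since $2e>2m\geq 2g$, Theorem~\ref{feit} gives a large element outside the eight exceptional pairs.
For those we use the following primes.
\begin{equation*}
\begin{array}{l|l}
(q,m) & r\\ \hline
(2,6),\ (2,7),\ (2,10),\ (5,4) & 31\\
(3,3),\ (3,4) & 13\\
(2,4), \text{ with } S=\Sp(8,\F_2) \text{ or } \Omega^-(8,2) & 17
\end{array}
\end{equation*}
In each row $r-1>2m$. Two groups remain, namely $\Omega^+(8,2)$ and $\Sp(6,\F_2)$. We treat the first in Section~\ref{triality}.
If $S=\Sp(6,\F_2)$, then $g=3$ and $\ker\rho$ is the normal core of a subgroup of index $28$.
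By Theorem~\ref{bgp}, it is the kernel of the symplectic level $2$ structure.

\subsection{The case of exceptional groups}\label{exceptional}
We first bound $g$ by applying Theorem~\ref{kp} in the defining characteristic.
The Suzuki groups have representations of dimension $4$ and do not occur.

The groups $G_2(q)$, $q\geq 3$, and ${}^2G_2(q)$, $q\geq 27$, have representations of dimension $7$, so $g=3$.
We use Theorem~\ref{feit} with $e=6$, except that we take $r=13$ for $G_2(3)$ and $r=31$ for $G_2(5)$.

For the types ${}^3D_4$, ${}^2F_4$, $F_4$, $E_6$, ${}^2E_6$ and $E_7$ we have $2g\leq 56$, and $\Phi_{12}(q)$ divides $|S|$.
Every prime factor of $\Phi_{12}(q)$ is congruent to $1$ modulo $12$, and the only such primes below $61$ are $13$ and $37$.
We have $\Phi_{12}(3)=73$, $\Phi_{12}(4)=241$ and $\Phi_{12}(q)>13\cdot 37$ for $q\geq 5$.
So for $q>2$ there is a prime factor $r\geq 61$ or a repeated prime factor, and either gives a large element.
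Let $q=2$. For ${}^3D_4(2)$ we have $2g\leq 8$ and take $r=13$. For $F_4(2)$, $E_6(2)$ and ${}^2E_6(2)$ we have $|S|<2^{78}$,
so $g\leq 6$, and we take $r=17$. For $E_7(2)$ we take $r=127$.

For $E_8(q)$ we have $2g\leq 248$, and $\Phi_{24}(q)$ divides $|S|$. Every prime factor of $\Phi_{24}(q)$ is congruent to $1$ modulo $24$,
and the only such primes below $250$ are $73$, $97$, $193$ and $241$. For $q\geq 13$, the number $\Phi_{24}(q)$ exceeds their product and we conclude as before.
For $q\leq 11$ we have $|S|<11^{248}<2^{858}$. Then $g\leq 20$ by \eqref{orderbound}, and any prime factor of $\Phi_{24}(q)$ will do.

\subsection{The case \texorpdfstring{$S=\Omega^+(8,2)$}{of the orthogonal group in dimension eight}}\label{triality}
We show that this group does not occur. Its order is $2^{12}\cdot 3^5\cdot 5^2\cdot 7$, so $g=3$ by \eqref{orderbound}.
Let $c$ be nonseparating and put $t=\rho(T_c)\neq 1$.

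The complement of $c$ contains a chain of five curves. This gives a homomorphism from the braid group $B_6$ to the centralizer of $t$.
The commutator subgroup of $B_6$ is perfect. If the image were solvable it would thus be abelian, and twists along two curves meeting once
would have the same image. Then all nonseparating twists would have the same image, which is impossible.
Hence the centralizer of $t$ is not solvable. By Burnside's theorem, $t$ commutes with an element of order $5$ or $7$.

The order of $t$ is prime to $35$ by Lemma~\ref{twistlem}, and the element orders of $S$ are $1,\ldots,10,12$ and $15$.
So $t$ has order $2$ or $3$ and commutes with an element of order $5$. Order $2$ is excluded by Lemma~\ref{squarelem}.
If the order is $3$, the centralizer of $t$ is $\langle t\rangle\times\mathrm{PSU}(4,2)$, because the other centralizers of elements of order $3$ have orders $1944$ and $648$.
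Then $t$ is not in the commutator subgroup of its centralizer, contrary to Lemma~\ref{twistlem}.

This completes the proof of Proposition~\ref{simpleprop}.

\section{Lefschetz numbers in small genus}\label{compsec}
In this section we compute Lefschetz numbers for $(g,\ell)=(2,3)$, $(2,2)$ and $(3,2)$, using elements with isolated fixed points.

Let $\ell$ be a prime and let $\sigma\in\Sp(2g,\F_\ell)$. A \emph{$\sigma$-curve} is a pair $(C,\beta)$, where $C$ is a stable curve of genus $g$ and compact type,
and $\beta\in\Aut(C)$ acts on $H_1(C,\F_\ell)$ as a conjugate of $\sigma$. We write $Z(\sigma)$ and $Z(\beta)$ for the centralizers
in $\Sp(2g,\F_\ell)$ and $\Aut(C)$.

\begin{lem}\label{formula}
Suppose that $\sigma$ acts irreducibly on $\F_\ell^{2g}$ and that there are finitely many $\sigma$-curves up to isomorphism. Then
\begin{equation*}
L(\sigma,\M_{g,n}[\ell])=\sum_{(C,\beta)}\frac{|Z(\sigma)|}{|Z(\beta)|}\cdot
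\frac{\big(1-\Tr(\beta^*,H^1(C,\cO_C))\big)^n}{\det\big(1-\beta^*,T^*_0\Def(C)\big)} .
\end{equation*}
\end{lem}

\begin{proof}
Let $K$ be the kernel of $\Sp(2g,\Z/\ell^2\Z)\to\Sp(2g,\F_\ell)$. The variety $\Mbar_g[\ell^2]$ carries an equivariant family of stable curves \cite{Del}.
Separating twists act trivially on homology, so near a curve $C$ of compact type this variety is isomorphic to $\Def(C)$, and the stabilizer is $\Aut(C)$.
Let $Y$ be an equivariant resolution which is an isomorphism over the smooth locus, and let $f\colon\mathcal{C}\to Y$ be the family.

The fibre power $\mathcal{C}^n$ has canonical, hence rational, singularities \cite[Lemma 3.3]{CHM}, and $\mathcal{C}^n/K$ is birational to $\M_{g,n}[\ell]$.
Therefore $L(\sigma,\M_{g,n}[\ell])$ is the average of $L(\tilde\sigma,\mathcal{C}^n)$ over the $|K|$ lifts $\tilde\sigma$ of $\sigma$.
By the K\"unneth formula, $L(\tilde\sigma,\mathcal{C}^n)$ is the Lefschetz number of the virtual bundle $(\cO_Y-R^1f_*\cO_{\mathcal{C}})^{\otimes n}$ on $Y$.

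If $\tilde\sigma$ fixes a point above $C$, then $\sigma$ preserves the isotropic subspace spanned by the vanishing cycles of $C$.
By irreducibility this subspace is zero, so $C$ is of compact type and $\tilde\sigma$ makes it into a $\sigma$-curve.
Conversely, given $(C,\beta)$, there are $|K|\cdot|Z(\sigma)|$ level $\ell^2$ structures on $C$ for which $\beta$ becomes a lift of $\sigma$, and $Z(\beta)$ permutes them freely.
So $(C,\beta)$ arises from $|K|\cdot|Z(\sigma)|/|Z(\beta)|$ pairs of a lift and a fixed point. The formula now follows from Theorem~\ref{lefschetz}.
\end{proof}

\subsection{The case \texorpdfstring{$(g,\ell)=(2,3)$}{(g,l)=(2,3)}}
Let $\sigma$ have order $5$. There is one such conjugacy class, it acts irreducibly, and $|Z(\sigma)|=10$.
The only stable curve of genus two with an automorphism of order $5$ is $y^2=x^5-1$. Its automorphism group is cyclic of order $10$.
The $\sigma$-curves are given by the four automorphisms $\beta(x,y)=(\zeta x,y)$, where $\zeta$ is a primitive fifth root of unity.

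The eigenvalues of $\beta^*$ are $\zeta,\zeta^2$ on $H^0(C,K_C)$ and $\zeta^2,\zeta^3,\zeta^4$ on $T^*_0\Def(C)=H^0(C,2K_C)$.
The determinant in Lemma~\ref{formula} is thus $5/(1-\zeta)$, and the trace on $H^1(C,\cO_C)$ is $t=\zeta^3+\zeta^4$. Put
\begin{equation*}
c_k=\tfrac15\,\Tr_{\Q(\zeta)/\Q}\big((1-\zeta)t^k\big).
\end{equation*}
If $t^k=\sum_{j=0}^4a_j\zeta^j$, then $c_k=a_0-a_4$. From $t^2=\zeta+2\zeta^2+\zeta^3$ and $t^4=4+\zeta+\zeta^2+4\zeta^3+6\zeta^4$ we get
\begin{equation*}
c_0=1,\qquad c_1=-1,\qquad c_2=0,\qquad c_4=-2.
\end{equation*}
Hence
\begin{equation}\label{L23}
L(\sigma,\M_{2,1}[3])=c_0-c_1=2.
\end{equation}

\subsection{The case \texorpdfstring{$(g,\ell)=(2,2)$}{(g,l)=(2,2)}}
Let $\sigma\in\Sp(4,\F_2)\cong S_6$ have order $5$. It acts irreducibly and $|Z(\sigma)|=5$.
There are now eight $\sigma$-curves, each of weight $\frac12$: the four above and their compositions with the hyperelliptic involution.
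This involution acts trivially on $\Def(C)$ and changes the sign of $t$. The Lefschetz number is therefore $\sum_{k\text{ even}}\binom nk c_k$, and
\begin{equation}\label{L22}
L(\sigma,\M_{2,4}[2])=c_0+6c_2+c_4=-1.
\end{equation}

\subsection{The case \texorpdfstring{$(g,\ell)=(3,2)$}{(g,l)=(3,2)}}
Let $\sigma\in\Sp(6,\F_2)$ have order $9$. There is one such conjugacy class, it acts irreducibly, and $|Z(\sigma)|=9$.

The only smooth curve of genus three with an automorphism of order $9$ is the quartic $y^3=x^4+x$, whose automorphism group is cyclic of order $9$.
For quartics see \cite[\S6.5]{Dol}; a hyperelliptic curve is excluded since an element of order $9$ in $\mathrm{PGL}(2,\C)$ preserves no set of eight points.
We get six $\sigma$-curves of weight $1$, given by $\beta(x,y)=(\zeta^3x,\zeta y)$ with $\zeta$ a primitive ninth root of unity.

The eigenvalues of $\beta^*$ on $H^0(C,K_C)$ are $\zeta,\zeta^2,\zeta^4$. On $H^0(C,2K_C)$, which is the symmetric square of this space, they are
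$\zeta^j$ for $j=2,3,4,5,6,8$. So the determinant is $9/w$ with $w=(1-\zeta)(1-\zeta^7)$, and the trace on $H^1(C,\cO_C)$ is $t=\zeta^5+\zeta^7+\zeta^8$.
We have
\begin{equation*}
\tfrac19\,\Tr_{\Q(\zeta)/\Q}(w\zeta^j)=
\begin{cases}\phantom{-}2/3&\text{if } j\equiv 0,1,5 \pmod 9,\\ -1/3&\text{otherwise,}\end{cases}
\end{equation*}
and $t^2=\zeta+\zeta^5+\zeta^7+2(\zeta^3+\zeta^4+\zeta^6)$. Thus $\frac19\Tr_{\Q(\zeta)/\Q}(wt^k)$ equals $\frac23$, $0$ and $-1$ for $k=0$, $1$ and $2$.
The smooth curves contribute $\frac23$, $\frac23$ and $-\frac13$ for $n=0$, $1$ and $2$.

Now let $(C,\beta)$ be a singular $\sigma$-curve. By irreducibility, $\beta$ permutes the components of positive genus transitively.
So $C$ is a rational curve with three elliptic tails, permuted cyclically. The automorphism $\beta^3$ is the identity on the rational component and acts
on the differential of each tail by a root of unity $\varepsilon$ of order $3$ or $6$. Hence $\Aut(C)=\mu_6\wr S_3$. Each of the four values of $\varepsilon$
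gives one $\sigma$-curve, and $|Z(\beta)|=18$.

The trace of $\beta^*$ on $H^1(C,\cO_C)$ is zero. The cotangent space of $\Def(C)$ has three lines for the moduli of the tails and three lines for the nodes.
Both triples are permuted cyclically, and $\beta^3$ acts on them by $\varepsilon^2$ and $\varepsilon$ respectively. For every $n$, the singular curves therefore contribute
\begin{equation*}
\frac12\sum_\varepsilon\frac1{(1-\varepsilon)(1-\varepsilon^2)}=\frac12\left(\frac13+\frac13+\frac{1}{\sqrt{-3}}-\frac{1}{\sqrt{-3}}\right)=\frac13 .
\end{equation*}
The total is $1$ for $n=0$ and $n=1$, while
\begin{equation}\label{L32}
L(\sigma,\M_{3,2}[2])=0.
\end{equation}

\section{Covers above level two in genus three}\label{threesec}
We first recall a construction of holomorphic forms from odd theta functions. It goes back to Freitag and Salvati Manni, see \cite{DFGPS}.

Let $\mathbb{H}_3$ be the Siegel upper half space. For an odd characteristic $m=(m',m'')\in\{0,1\}^6$, let
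$\psi_m(\tau)\in\C^3$ be the gradient at $z=0$ of the theta function $\theta_m(\tau,z)$. At the period matrix of a plane quartic, these vectors are the equations
of the $28$ bitangents. So for distinct odd $a$ and $b$, the cross product $w=\psi_a\times\psi_b$ is not identically zero.
View the symmetric matrix $ww^t$ as a vector field on $\mathbb{H}_3$, and let $\omega_{a,b}$ be its contraction with $\bigwedge_{i\leq j}d\tau_{ij}$.
This is a nonzero holomorphic $5$-form.

\begin{lem}\label{thetalem}
If $c$ is nonseparating, then $T_c^2$ multiplies $\omega_{a,b}$ by $(-1)^{(a-b)(c)}$, where $a-b$ is viewed as a linear form on the first homology with coefficients in $\F_2$.
\end{lem}

\begin{proof}
Let $\gamma\in\Sp(6,\Z)$ have automorphy factor $J\in\mathrm{GL}(3,\C)$ at $\tau$. Up to roots of unity and a permutation of the characteristics, $\psi_m$ transforms by
$\det(J)^{1/2}J$. Hence $ww^t$ transforms into $\det(J)^4J^{-t}ww^tJ^{-1}$. Tangent vectors transform by $X\mapsto J^{-t}XJ^{-1}$ and the volume form by $\det(J)^{-4}$.
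So $\Sp(6,\Z)$ permutes the lines $\C\omega_{a,b}$ according to its action on characteristics. This action is linear on differences of characteristics.
By conjugation it is therefore enough to treat the case where $T_c^2$ acts by $\tau_{11}\mapsto\tau_{11}+2$.
This substitution multiplies $\theta_m$ by $i^{m'_1}$, and thus multiplies $\omega_{a,b}$ by $(-1)^{a'_1+b'_1}$.
\end{proof}

By a theorem of Freitag and Pommerening \cite{FP}, a holomorphic form on $\mathbb{H}_3$ of degree less than $6$ which is invariant under a subgroup $\Gamma$ of finite index in $\Sp(6,\Z)$
extends to every smooth projective model of $\Gamma\backslash\mathbb{H}_3$.

\begin{prop}\label{threeprop}
Let $n\leq 1$ and let $\rho\colon\Gamma_{3,n}\to G$ be a nontrivial level structure. If $\M_{3,n}[G]$ has no form, then it is the cover $\M_{3,n}[2]$.
\end{prop}

\begin{proof}
By Remark~\ref{monrem}, the hypothesis passes to quotients of $G$. By Proposition~\ref{simpleprop}, Lemma~\ref{largelem} and Corollary~\ref{freecor},
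the only simple quotient of $G$ is then the symplectic quotient $S=\Sp(6,\F_2)$. Suppose that $N=\ker(G\to S)$ is nontrivial.
After passing to a quotient we may assume that $N$ is a minimal normal subgroup of $G$.

Suppose first that $N=A^k$ with $A$ simple and nonabelian. The factors are permuted transitively, so $k=1$ or $k\geq 28$ by Theorem~\ref{bgp}.
If $k\geq 28$, then $G$ contains $(\Z/r\Z)^{28}$ for some prime $r$. This contradicts Lemma~\ref{ranklem}, as the dimension is at most $7$.
Let $k=1$. Since $G$ is perfect and $\mathrm{Out}(A)$ is solvable, the conjugation map $G\to\Aut(A)$ has image $A$.
This is a simple quotient whose kernel does not contain $N$, which is again a contradiction.

So $N$ is abelian. The abelianization of the level $2$ mapping class group is a finite $2$-group by a theorem of Sato \cite{Sato}.
Hence $N$ is an irreducible $\F_2[S]$-module. For $c$ nonseparating put $\nu(c)=\rho(T_c^2)\in N$.
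These elements are conjugate and generate $N$ by Lemma~\ref{squarelem}, so they are nonzero.
The stabilizer of $c$ in $\Gamma_{3,n}$ maps onto the parabolic subgroup $P\subset S$ which fixes the class $[c]\in\F_2^6$. Therefore $P$ fixes $\nu(c)$.

The irreducible modules of $S$ in characteristic two are defined over $\F_2$ and have highest weights $a_1\varpi_1+a_2\varpi_2+a_3\varpi_3$ with $a_i\in\{0,1\}$.
By Smith's theorem \cite{Smi}, the invariants of the unipotent radical of $P$ form the irreducible module of $\Sp(4,\F_2)$ with highest weight $(a_2,a_3)$.
Since $P$ has a nonzero fixed vector, $a_2=a_3=0$. Thus $N$ is the trivial module or the natural module $\F_2^6$.

Suppose that $N$ is the trivial module. Then $G$ is a perfect double cover of $S$. Such a cover is unique, as the Schur multiplier of $S$ has order $2$ \cite{Atlas}.
Identify $S$ with the rotation subgroup of $W(E_7)$ in $\mathrm{SO}(7)$. The transvections become the negatives of the reflections, and distinct commuting transvections
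correspond to orthogonal roots. Their lifts to $\mathrm{Spin}(7)$ anticommute. So the preimage of $S$ in $\mathrm{Spin}(7)$ is not split, and it must be $G$.
But twists along two disjoint nonseparating curves with distinct classes modulo $2$ give commuting lifts of distinct transvections. This is a contradiction.

Finally, suppose that $N=\F_2^6$. The only nonzero vector fixed by $P$ is $[c]$, so $\nu(c)=[c]$. By Lemmas~\ref{squarelem} and~\ref{thetalem},
an element $\gamma$ of the level $2$ subgroup multiplies $\omega_{a,b}$ by $(-1)^{(a-b)(\rho(\gamma))}$. Hence $\omega_{a,b}$ is invariant under the image $\Gamma$ of $\ker\rho$ in $\Sp(6,\Z)$,
and $\Gamma\backslash\mathbb{H}_3$ has a form. The period map $\M_{3,n}[G]\to\Gamma\backslash\mathbb{H}_3$ is dominant, so $\M_{3,n}[G]$ has a form too.
This last contradiction shows that $N$ is trivial.
\end{proof}

\section{The polynomial cases}
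The positive half of the classification follows from known descriptions of the spaces involved.

\begin{prop}\label{polyprop}
The spaces $\M_{3,n}[2]$ for $n\leq 1$, $\M_{2,n}[2]$ for $n\leq 3$, and $\M_2[3]$ have cohomology of Tate type and polynomial point count.
\end{prop}

\begin{proof}
Complements of hyperplane arrangements and of toric arrangements have cohomology of Tate type, and on a suitable model all Frobenius eigenvalues are powers of $q$, see \cite{DL}.
Both properties pass to quotients by finite groups and satisfy excision. The second gives a polynomial point count by the Grothendieck--Lefschetz trace formula.
We check the two together.

The quartic and hyperelliptic loci of $\M_3[2]$ are treated in \cite{B16}. By Looijenga \cite{Loo}, see also \cite{B19}, the quartic locus of $\M_{3,1}[2]$
is stratified by finite quotients of complements of toric and hyperplane arrangements of types $E_7$ and $E_6$.
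The hyperelliptic locus of the coarse space $\M_{3,1}[2]$ is a $\mathbb{P}^1$-bundle over a disjoint union of copies of $\M_{0,8}$.

We have $\M_2[2]\cong\M_{0,6}$, and $\M_{2,1}[2]$ is a $\mathbb{P}^1$-bundle over it. Consider the open subset of $\M_{2,2}[2]$ where the marked points lie over two distinct points of $\mathbb{P}^1$ which are not branch points.
Place these at $0$ and $\infty$, and write the curve as $y^2=\prod_{j=1}^6(x-a_j)$ with $y/x^3=1$ at the second marked point. The open subset becomes
\begin{equation*}
\big\{(a_1,\ldots,a_6,y_0)\in(\C^*)^7 : y_0^2=a_1\cdots a_6,\ a_i\neq a_j\big\}/\C^*,
\end{equation*}
which is the complement of a toric arrangement. The rest of $\M_{2,2}[2]$ is stratified by copies of $\M_{0,6}$ and $\M_{0,7}$.

For $n=3$, excision of the diagonals reduces us to the third fibre power of the universal curve. Let $\mathbb{V}$ be the standard local system on the moduli stack.
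The cohomology of the fibre power is built from Tate twists of $H^*_c(\M_2[2],\mathbb{V}^{\otimes k})$ with $k\leq 3$.
The hyperelliptic involution kills these groups for odd $k$, and for $k=2$ they already occur in the second fibre power.

Finally, the Igusa compactification of $\M_2[3]$ is a resolution of the Burkhardt quartic, and its cohomology is spanned by algebraic classes, see Hoffman and Weintraub \cite{HW}.
The complement of $\M_2[3]$ consists of $40$ rational elliptic surfaces and $45$ quadrics, which meet along rational curves.
\end{proof}

\section{Summary of results}
Table~\ref{leftab} collects the Lefschetz numbers from Section~\ref{compsec}. The entries equal to $1$ are forced by
Propositions~\ref{formprop} and~\ref{polyprop}, so they provide a check on the fixed point computations.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{polyprop}, (4) implies (1) and (2). By Proposition~\ref{formprop}, each of these implies (3).
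Assume (3) and let $S$ be a simple quotient of $G$. Then $\M_{g,n}[S]$ has no form, so $S$ has no large element by Lemma~\ref{largelem} and Corollary~\ref{freecor}.
Proposition~\ref{simpleprop} gives $g=3$ and $\M_{g,n}[S]=\M_{3,n}[2]$. The space $\M_{3,2}[2]$ has a form by \eqref{L32}, so $n\leq 1$ by Remark~\ref{monrem}.
Now (4) follows from Proposition~\ref{threeprop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintwo}]
By Propositions~\ref{formprop} and~\ref{polyprop} and Remark~\ref{monrem}, it is enough to find forms on $\M_{2,4}[2]$, on $\M_{2,1}[3]$ and on $\M_2[\ell]$ for $\ell\geq 4$.
The first two have forms by \eqref{L22} and \eqref{L23}. For $\ell\geq 3$, the Igusa compactification $Y$ is a smooth projective model of $\M_2[\ell]$.
Yamazaki's Riemann--Roch formula \cite{Yam}, taken in weight three, gives
\begin{equation*}
\chi(Y,\cO_Y)=-\chi(Y,K_Y)=-|\Sp(4,\Z/\ell\Z)|\cdot\frac{\ell^3-30\ell+60}{5760\,\ell^3}.
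\end{equation*}
This is negative for $\ell\geq 4$, so $\M_2[\ell]$ has a form.
\end{proof}

Table~\ref{polytab} displays the outcome for the symplectic levels.

\begin{table}[htbp]
\begin{equation*}
\begin{array}{c|c|rrrrr}
(g,\ell) & \text{order of }\sigma & n=0 & n=1 & n=2 & n=3 & n=4\\ \hline
(2,2) & 5 & 1 & 1 & 1 & 1 & -1\\
(2,3) & 5 & 1 & 2 & & & \\
(3,2) & 9 & 1 & 1 & 0 & &
\end{array}
\end{equation*}
\caption{The numbers $L(\sigma,\M_{g,n}[\ell])$, up to the first value different from $1$.}
\label{leftab}
\end{table}

\begin{table}[htbp]
\begin{equation*}
\begin{array}{c|ccc}
 & \ell=2 & \ell=3 & \ell\geq 4\\ \hline
g=2 & n\leq 3 & n=0 & \text{none}\\
g=3 & n\leq 1 & \text{none} & \text{none}\\
g\geq 4 & \text{none} & \text{none} & \text{none}
\end{array}
\end{equation*}
\caption{The values of $n$ for which $\M_{g,n}[\ell]$ has polynomial point count.}
\label{polytab}
\end{table}

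\clearpage
\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes II, \emph{Ann. of Math.} 88 (1968).

\bibitem{B16} O. Bergvall, Equivariant cohomology of the moduli space of genus three curves with symplectic level two structure via point counts, arXiv preprint (2016).

\bibitem{B19} O. Bergvall, Equivariant cohomology of moduli spaces of genus three curves with level two structure, \emph{Geom. Dedicata} 202 (2019).

\bibitem{BGP} A. J. Berrick, V. Gebhardt and L. Paris, Finite index subgroups of mapping class groups, \emph{Proc. London Math. Soc.} 108 (2014).

\bibitem{BP} M. Boggi and M. Pikaart, Galois covers of moduli of curves, \emph{Compositio Math.} 120 (2000).

\bibitem{Bri} M. R. Bridson, Semisimple actions of mapping class groups on CAT(0) spaces, in \emph{Geometry of Riemann surfaces}, Cambridge University Press, 2010.

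\bibitem{CLPW} S. Canning, H. Larson, S. Payne and T. Willwacher, Moduli spaces of curves with polynomial point counts, arXiv:2410.19913.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points, \emph{J. Amer. Math. Soc.} 10 (1997).

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DFGPS} F. Dalla Piazza, A. Fiorentino, S. Grushevsky, S. Perna and R. Salvati Manni, Vector-valued modular forms and the Gauss map, \emph{Doc. Math.} 22 (2017).

\bibitem{Del} P. Deligne, Le lemme de Gabber, \emph{Ast\'erisque} 127 (1985).

\bibitem{DM} P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus, \emph{Publ. Math. IH\'ES} 36 (1969).

\bibitem{DL} A. Dimca and G. I. Lehrer, Purity and equivariant weight polynomials, in \emph{Algebraic groups and Lie groups}, Cambridge University Press, 1997.

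\bibitem{Dol} I. Dolgachev, \emph{Classical algebraic geometry}, Cambridge University Press, 2012.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Feit} W. Feit, On large Zsigmondy primes, \emph{Proc. Amer. Math. Soc.} 102 (1988).

\bibitem{FP} E. Freitag and K. Pommerening, Regul\"are Differentialformen des K\"orpers der Siegelschen Modulfunktionen, \emph{J. Reine Angew. Math.} 331 (1982).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Hir} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

\bibitem{HW} J. W. Hoffman and S. H. Weintraub, The Siegel modular variety of degree two and level three, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{Katz} N. M. Katz, E-polynomials, zeta-equivalence, and polynomial-count varieties, appendix to T. Hausel and F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, \emph{Invent. Math.} 174 (2008).

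\bibitem{KP} D. Kielak and E. Pierro, On the smallest non-trivial quotients of mapping class groups, \emph{Groups Geom. Dyn.} 14 (2020).

\bibitem{KZ} J. Koll\'ar and Z. Zhuang, Essential dimension of isogenies, arXiv preprint (2024).

\bibitem{Loo} E. Looijenga, Cohomology of $\M_3$ and $\M_3^1$, \emph{Contemp. Math.} 150 (1993).

\bibitem{PW} S. Payne and T. Willwacher, Polynomial point counts for moduli spaces of curves with marked points, arXiv:2609.06264.

\bibitem{Sato} M. Sato, The abelianization of the level $d$ mapping class group, \emph{J. Topol.} 3 (2010).

\bibitem{Ser} J.-P. Serre, On the fundamental group of a unirational variety, \emph{J. London Math. Soc.} 34 (1959).

\bibitem{Smi} S. D. Smith, Irreducible modules and parabolic subgroups, \emph{J. Algebra} 75 (1982).

\bibitem{Yam} T. Yamazaki, On Siegel modular forms of degree two, \emph{Amer. J. Math.} 98 (1976).

\end{thebibliography}

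\end{document}
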